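\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\We}{\mathrm{We}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\title[Rigidity and non-uniqueness for steady bubbles]{Rigidity and non-uniqueness for steady bubbles in an ideal fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study axisymmetric gas bubbles of spherical topology that translate steadily through an ideal fluid with surface tension. Niebel asked whether, at small Weber number, the nearly spherical bubble of Meyer, Niebel and Seis is the only one. We show that it is not: at every positive Weber number there are infinitely many steady bubbles. They are chains of almost round lobes joined by thin necks. Conversely, every mean convex bubble with small Weber number is such a chain, and the nearly spherical bubble is the only star-shaped one among them. No convex bubble exists if the Weber number is at least $42$. The proofs pass to a capacitary potential in $\R^5$ and rest on the Pohozaev identity, Minkowski-type identities, and the boundary inequality of Agostiniani and Mazzieri.
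\end{abstract}

\maketitle

\section{Introduction}

Let $w>0$. We are interested in bounded domains $\Omega\subset\R^3$ with smooth boundary $\Sigma$ for which there are a function $\phi$ and a constant $\lambda\in\R$ with
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
\Delta\phi&=0 &&\text{in }\R^3\setminus\overline\Omega,\\
\partial_\nu\phi&=0 &&\text{on }\Sigma,\\
H&=\lambda+\tfrac w2|\nabla\phi|^2 &&\text{on }\Sigma,\\
\phi(x)-z&\to0 &&\text{as }|x|\to\infty.
\end{aligned}
\right.
\end{equation}
We write $z$ for the third coordinate, $r$ for the distance to the $z$-axis, and $\nu$ for the outer normal. The mean curvature $H$ is the sum of the principal curvatures, so $H=2$ on the unit sphere.

The system describes a gas bubble that moves with constant velocity through an irrotational ideal fluid without gravity, seen from the bubble. Its third line combines the laws of Bernoulli and of Young and Laplace. The parameter $w$ is the density times the squared speed, divided by the surface tension.

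By a \emph{steady bubble} we always mean a solution of \eqref{eq:problem} for which $\Omega$ is invariant under rotations about the $z$-axis and $\Sigma$ is diffeomorphic to a sphere. We put
\[
R:=\max_\Sigma r .
\]
The velocity $\nabla\phi$ vanishes at the two poles, so $\lambda=\min_\Sigma H$. Thus a steady bubble is mean convex if and only if $\lambda\ge0$.

\subsection{Rescaling and the Weber number}

Dilating $\Omega$ by $t>0$ replaces $(w,\lambda)$ by $(w/t,\lambda/t)$. The product $wR$ is unchanged, and so is the \emph{Weber number}
\[
\We:=w\Big(\frac{3|\Omega|}{4\pi}\Big)^{1/3}.
\]
In the statements of this introduction we normalise $|\Omega|=4\pi/3$, so that $w=\We$. In the proofs we use other scalings where they are more convenient.

\begin{remark}\label{rem:regularity}
A solution with $\Sigma\in C^{1,1}$, for which the third line of \eqref{eq:problem} holds almost everywhere, is smooth. Indeed, $\nabla\phi$ is H\"older continuous up to $\Sigma$, so $H\in C^\alpha$ and $\Sigma\in C^{2,\alpha}$. The Schauder estimates for the Neumann problem and for the prescribed mean curvature equation then gain one derivative in each round.
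\end{remark}

\subsection{Literature}

Problem \eqref{eq:problem} is the classical model for the shape of a bubble at large Reynolds number. Approximate solutions were found by Moore \cite{Moore}, El Sawi \cite{ElSawi} and Benjamin \cite{Benjamin}, and the last two papers make use of virial identities. Numerical solutions were computed in \cite{MVK,Meiron}. These works follow the family that starts at the sphere. They find that it turns back at about $\We=1.6$, or $3.2$ if the Weber number is formed with the diameter. This value is often read as the largest Weber number at which a steady axisymmetric bubble can exist. We are not aware of a proof of any such limit. Spiralling bubbles are the subject of \cite{GNS}.

Some of our tools come from Niebel's work \cite{Niebel-exterior} on an exterior problem in which the Neumann trace of a capacitary potential is an affine function of the mean curvature. There the boundary condition is fed into the Pohozaev and Minkowski identities and into the inequality of Agostiniani and Mazzieri \cite{AM}, and this forces the domain to be a ball. These tools become available for \eqref{eq:problem} once the flow is written in terms of a capacitary potential in $\R^5$. That correspondence is classical; see Weinstein \cite{Weinstein} and, for vortex rings, Amick and Fraenkel \cite{AF}.

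Spheres joined by necks are familiar from the theory of constant mean curvature surfaces, and so is the flux that governs the size of a neck \cite{KKS}. For Gamow's liquid drop model, del Pino, Frank and Musso \cite{dPFM} constructed an equilibrium made of two spheres and a neck. A flux identity for that model is studied in \cite{AdPM}.

\subsection{The nearly spherical branch}

For $\We=0$ the only solution is the ball. Meyer, Niebel and Seis \cite{MNS} proved that a branch of steady bubbles issues from it for small $\We>0$, and that the branch is locally unique in a class of symmetric perturbations of the sphere. We call its members the \emph{nearly spherical bubbles}.

For planar bubbles with circulation, Niebel \cite{Niebel-planar} proved that the circle is the only solution at small Weber number. In the introduction of that paper he notes that, in three dimensions, no axisymmetric solutions of spherical topology are known besides those of \cite{MNS}. He leaves open whether every axisymmetric solution with small Weber number lies on their branch.

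\subsection{Global rigidity and its failure}

We answer this question in the negative, and we describe the solutions that were missing. Let $k\ge1$ and $\eps:=\We\,k^{-1/3}$. We call a steady bubble a \emph{chain of $k$ spheres} if the dilated domain $k^{1/3}\Omega$ has the following properties, where $C_*$ is an absolute constant fixed by the proofs.
\begin{enumerate}
\item[(a)] Its horizontal sections are discs. Their radius has $k$ local maxima, $k-1$ local minima, called \emph{necks}, and no other critical point.
\item[(b)] The planes of the necks cut it into $k$ \emph{lobes}, each within Hausdorff distance $C_*\sqrt\eps$ of a unit ball.
\item[(c)] The radius of each neck lies between $\eps/C_*$ and $C_*\eps$.
\end{enumerate}

\begin{theorem}\label{thm:existence}
There is $\eps_0>0$ such that, for every integer $k\ge1$ and every $\We\in(0,\eps_0k^{1/3}]$, there is a steady bubble with Weber number $\We$ which is a chain of $k$ spheres. It is mean convex and symmetric about a horizontal plane. In particular, for every $\We>0$ there are infinitely many pairwise non-congruent steady bubbles.
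\end{theorem}

So uniqueness fails at every Weber number, and there is no largest Weber number. At small Weber number, the chains account for all mean convex solutions.

\begin{theorem}\label{thm:classification}
There is $\eps_1>0$ such that every steady bubble with $\We\,R\le\eps_1$ is a chain of $k$ spheres, for some $k\ge1$ with $\We\,k^{-1/3}\le2\,\We\,R$. The hypothesis holds if $\Omega$ is mean convex and $128\,\We^3\le\eps_1^4$. It also holds if $\We^2|\Sigma|\le2\pi\eps_1^2$.
\end{theorem}

Star-shapedness restores uniqueness.

\begin{theorem}\label{thm:rigidity}
There is $\eps_2>0$ such that, for each $\We>0$ and up to translation, at most one star-shaped steady bubble satisfies $\We\,R\le\eps_2$. Consequently, for small $\We$ the nearly spherical bubble is the only steady bubble that is star-shaped and mean convex. In particular, it is the only convex one.
\end{theorem}

Finally, a largest Weber number does exist once the number of lobes is bounded.

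\begin{theorem}\label{thm:nonexistence}
Let $\Omega$ be a mean convex steady bubble whose meridian consists of at most $2k$ arcs on which $r$ is monotone. Then $\We<42\,k^{1/3}$. In particular, there is no convex steady bubble with $\We\ge42$.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:existence} and~\ref{thm:nonexistence} show that $k^{1/3}$ is the correct order of the largest Weber number of a mean convex bubble with $k$ lobes. The constant $42$ is not meant to be sharp.
\end{remark}

\begin{remark}
The chains exist because bubbles that move in line repel each other, while a thin neck pulls them together with a force proportional to its radius. In $\R^5$ this repulsion is the electrostatic force between two parts of one conductor. We bound it from both sides in Proposition~\ref{prop:flux}. Together with the inequality of Agostiniani and Mazzieri, this allows a construction by Schauder's theorem that is uniform in $k$ and needs no linearisation.
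\end{remark}

\begin{remark}
We do not prove that the chain is unique for given $\We$ and $k\ge2$, and we do not discuss stability. Theorem~\ref{thm:classification} also leaves room for bubbles with small Weber number that are not mean convex. Any such bubble would have $R>\eps_1/\We$.
\end{remark}

\section{Pohozaev and Minkowski identities}

From now on $c$ and $C$ denote positive absolute constants, and the constants in $O(\cdot)$ are absolute as well.

A \emph{body} is a bounded domain $\Omega\subset\R^3$, invariant under rotations about the $z$-axis, whose boundary $\Sigma$ is a $C^{1,1}$ sphere. We parametrise its meridian by arclength as $(r(s),z(s))$, $0\le s\le L$, starting at the lower pole, and write $(r',z')=(\cos\theta,\sin\theta)$ with $\theta(0)=0$. The theorem of turning tangents, applied to the meridian and its mirror image, gives $\theta(L)=\pi$. The outer normal is $(\nu_r,\nu_z)=(\sin\theta,-\cos\theta)$, and
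\begin{equation}\label{eq:H}
H=\theta'+\frac{\sin\theta}{r},\qquad (r\sin\theta)'=H\,r\,r'.
\end{equation}
We call a body \emph{graphical} if $0<\theta<\pi$ on $(0,L)$. Its horizontal sections are then discs.

The same meridian generates a domain $\widehat\Omega\subset\R^5$, where we use coordinates $(y,z)\in\R^4\times\R$ and $r=|y|$. Its boundary $\widehat\Sigma$ has area element $2\pi^2r^3\dd s$ and principal curvatures $\theta'$ and $\sin\theta/r$, the latter with multiplicity three. Let $u$ be the capacitary potential of $\widehat\Omega$. Thus $u=1$ on the closure of $\widehat\Omega$, $u$ is harmonic outside, and $u\to0$ at infinity. It is Lipschitz and superharmonic in $\R^5$, and $C^{1,\alpha}$ up to $\widehat\Sigma$ from outside. We set
\[
g:=-\partial_\nu u>0,\qquad q:=\tfrac12\,r\,g,\qquad \capa(\widehat\Omega):=\int_{\R^5}|\nabla u|^2\dd x .
\]
For every ball $B_\rho\subset\R^5$ of radius $\rho$ we have
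\begin{equation}\label{eq:basic}
\int_{B_\rho}|\nabla u|^2\dd x\le C\rho^3,
\qquad\text{and}\qquad
u\le\min\Big\{1,\frac{R^2}{r^2}\Big\}.
\end{equation}
The first bound is Caccioppoli's inequality for $1-u$. The second follows from the maximum principle, because $r^{-2}$ is harmonic in $\R^5$ away from the axis.

\begin{lemma}\label{lem:lift}
Let $\Omega$ be a body and let $\phi$ satisfy the first, second and fourth lines of \eqref{eq:problem}. Then $|\nabla\phi|=q$ on $\Sigma$.
\end{lemma}

\begin{proof}
Consider the axisymmetric vector field $V$ on $\R^3\setminus\Omega$ with components
\[
V_r=\tfrac r2\,u_z,\qquad V_z=1-u-\tfrac r2\,u_r .
\]
It is divergence free, and its curl is $\frac r2(u_{rr}+\frac3ru_r+u_{zz})=0$. On $\Sigma$ it equals $\frac r2(u_z,-u_r)$, which is tangent and has length $q$. It differs from $e_3$ by $O(|x|^{-3})$ at infinity. The exterior of $\Omega$ is simply connected, so $V=\nabla\phi$ by uniqueness for the exterior Neumann problem.
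\end{proof}

Hence a body is a steady bubble if and only if
\begin{equation}\label{eq:bc}
H=\lambda+\frac w2q^2=\lambda+\frac w8\,r^2g^2\qquad\text{on }\Sigma .
\end{equation}
For a smooth vector field $X$ on $\R^5$ with bounded gradient, we integrate the divergence of $|\nabla u|^2X-2(X\cdot\nabla u)\nabla u$ over the exterior of $\widehat\Omega$. Since $\nabla u=O(|x|^{-4})$, this gives the Pohozaev identity
\begin{equation}\label{eq:pohozaev}
\int_{\widehat\Sigma}g^2\,X\cdot\nu\dd S=\int_{\R^5}\Big(|\nabla u|^2\dv X-2\,\nabla X(\nabla u,\nabla u)\Big)\dd x .
\end{equation}
We first combine it with two identities of Minkowski type.

\begin{lemma}\label{lem:identities}
Every steady bubble satisfies
\begin{align}
2|\Sigma|&=3\lambda|\Omega|+\frac{3w}{8\pi}\capa(\widehat\Omega),\label{eq:dilation}\\
\int_\Sigma(3\nu_z^2-1)\dd S&=\frac{3w}{4\pi}\int_{\R^5}u_z^2\dd x .\label{eq:oblate}
\end{align}
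\end{lemma}

\begin{proof}
Let $X$ have radial component $r$ and vertical component $\beta z$, where $\beta\in\R$. We regard it as a linear field both on $\R^3$ and on $\R^5$. The divergence theorem on $\Sigma$ and \eqref{eq:bc} give
\[
\int_\Sigma\dv_\Sigma X\dd S=\int_\Sigma H\,X\cdot\nu\dd S=(2+\beta)\lambda|\Omega|+\frac{w}{8\pi}\int_{\widehat\Sigma}g^2\,X\cdot\nu\dd S .
\]
For $\beta=1$ we have $\dv_\Sigma X=2$, and the integrand on the right of \eqref{eq:pohozaev} is $3|\nabla u|^2$. For $\beta=-2$ we have $\dv_\Sigma X=3\nu_z^2-1$, and that integrand is $6u_z^2$.
\end{proof}

Identity \eqref{eq:dilation} determines the sign of $\lambda$ when $wR$ is small. The second assertion below is a known property of mean convex surfaces of revolution; compare \cite{DHMT}.

\begin{lemma}\label{lem:graphical}
There is $c>0$ such that every steady bubble with $wR\le c$ has $\lambda>0$. Every steady bubble with $\lambda\ge0$ is graphical.
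\end{lemma}

\begin{proof}
For $0<s<L$ let $B(s)\subset\R^5$ be the ball with centre $(0,z(s))$ and radius $2r(s)$. Moving from a point of $\widehat\Omega$ horizontally away from the axis until we meet $\widehat\Sigma$, we see that these balls cover the closure of $\widehat\Omega$, except possibly the poles. By Vitali's lemma there are disjoint balls $B(s_i)$ whose fivefold enlargements cover the same set.

The arc $|s-s_i|\le r(s_i)/2$ of the meridian lies in $B(s_i)$ and generates a part of $\Sigma$ of area at least $\pi r(s_i)^2$. Capacity is subadditive, so
\[
\capa(\widehat\Omega)\le C\sum_ir(s_i)^3\le CR\,|\Sigma| .
\]
By \eqref{eq:dilation}, $3\lambda|\Omega|\ge(2-CwR)|\Sigma|$. This proves the first assertion.

If $\lambda\ge0$, then $H>0$ away from the poles. Integrating the second identity in \eqref{eq:H} from each pole shows that $0<\theta<\pi$ for $s$ near $0$ and near $L$. At an interior point with $\sin\theta=0$ we have $\theta'=H>0$. So $\theta$ can meet the values $0$ and $\pi$ only while crossing them upwards, and therefore it does not meet them in $(0,L)$.
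\end{proof}

For any body we define the \emph{flux}
\begin{equation}\label{eq:J}
J(s):=\int_0^s g^2r^3r'\dd s .
\end{equation}
By \eqref{eq:H} and \eqref{eq:bc}, a steady bubble satisfies
\begin{equation}\label{eq:balance}
r\sin\theta-\frac\lambda2r^2=\frac w8\,J .
\end{equation}
This is the balance of vertical forces on the part of the bubble below a given parallel. The next proposition does not use \eqref{eq:bc}.

\begin{proposition}\label{prop:flux}
Let $\Omega$ be a graphical body. Then $J(L)=0$ and, for $0<s<L$,
\begin{equation}\label{eq:Jplane}
J(s)=\frac1{2\pi^2}\int_{\R^4}\big(|\nabla_yu|^2-u_z^2\big)(y,z(s))\dd y .
\end{equation}
Moreover, the following estimates hold.
\begin{enumerate}
\item[(i)] $J\ge r^4/(4R^2)$ on $[0,L]$.
\item[(ii)] $\int J\dd z\le CR^3$ over every arc of the meridian whose height is at most $2R$.
\item[(iii)] If $R\le1$ and $\Omega$ contains the two balls of radius $1/2$ centred on the axis at the heights $z(s)\pm1$, then $J(s)\ge c$.
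\end{enumerate}
\end{proposition}

\begin{proof}
Taking $X=(0,1)$ in \eqref{eq:pohozaev} gives $J(L)=0$. Put $t=z(s)$. Integrating the same divergence over the part of the exterior that lies in $\{z<t\}$ gives \eqref{eq:Jplane}.

\smallskip
(i) Let $f=u(\cdot,t)\in H^1(\R^4)$, and let $U$ be its Poisson extension to the two half-spaces $\{z>t\}$ and $\{z<t\}$. Let $\Lambda=(-\Delta_y)^{1/2}$. For $|y|\ne r(s)$ the function $u$ is smooth near $(y,t)$, and
\begin{equation}\label{eq:Lambda}
\mp\,\partial_zU(y,t\pm0)=\Lambda f(y)=\frac3{4\pi^2}\,\mathrm{p.v.}\!\int_{\R^4}\frac{f(y)-f(y')}{|y-y'|^5}\dd y' .
\end{equation}
Since $u$ is superharmonic, $u\ge U$ in both half-spaces, with equality on $\{z=t\}$. Differentiating from either side, we get
\[
\Lambda f+u_z\ge0,\qquad\Lambda f-u_z\ge0\qquad\text{for }|y|\ne r(s).
\]
Plancherel's theorem gives $\|\nabla_yf\|_{L^2}=\|\Lambda f\|_{L^2}$. So \eqref{eq:Jplane} can be written with a nonnegative integrand:
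\begin{equation}\label{eq:Jproduct}
J(s)=\frac1{2\pi^2}\int_{\R^4}(\Lambda f+u_z)(\Lambda f-u_z)\dd y .
\end{equation}

Let $|y|<r(s)$. Then $u_z=0$ and $f(y)=1$. The kernel $|y-y'|^{-5}$ is subharmonic in $y$, so its mean over the sphere $|y'|=\rho>|y|$ is at least $\rho^{-5}$. Hence \eqref{eq:basic} and \eqref{eq:Lambda} yield
\[
\Lambda f(y)\ge\frac3{4\pi^2}\int_R^\infty\Big(1-\frac{R^2}{\rho^2}\Big)\rho^{-5}\,2\pi^2\rho^3\dd\rho=\frac1R .
\]
The ball $|y|<r(s)$ has volume $\pi^2r(s)^4/2$, and (i) follows from \eqref{eq:Jproduct}.

\smallskip
(ii) By \eqref{eq:Jplane}, it suffices to bound the integral of $|\nabla u|^2$ over a horizontal slab of height $2R$. The part where $r\le2R$ contributes at most $CR^3$, by the first bound in \eqref{eq:basic}. For $r\ge2R$, the second bound and the interior gradient estimate give $|\nabla u|\le CR^2r^{-3}$. So this part contributes at most $CR^3$ too.

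\smallskip
(iii) Let $B\subset\R^5$ be the closed ball of radius $1/2$ about $(0,t+1)$. There $u=1$. Since $f\le\min\{1,r^{-2}\}$, we have $U\le1-c$ on $B$. Thus $u-U\ge c\,h$ in $\{z>t\}\setminus B$, where $h$ is the harmonic function which equals $1$ on $\partial B$ and vanishes on $\{z=t\}$ and at infinity. Hopf's lemma for the fixed function $h$ gives $\Lambda f+u_z\ge c$ for almost every $|y|\le1$. The lower ball gives $\Lambda f-u_z\ge c$ in the same way. Now use \eqref{eq:Jproduct}.
\end{proof}

\section{Non-existence in the regime \texorpdfstring{$\We\ge42\,k^{1/3}$}{We >= 42 k\^{}(1/3)}}

The lower bound for the flux limits the width of a mean convex bubble and prevents it from being thin.

\begin{proposition}\label{prop:meanconvex}
Every mean convex steady bubble satisfies
\[
\lambda R\le2,\qquad wR\le32,\qquad |\Omega|\ge\frac{\pi}{96}\,wR^4 .
\]
\end{proposition}

\begin{proof}
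By Lemma~\ref{lem:graphical}, \eqref{eq:balance} and Proposition~\ref{prop:flux}(i),
\[
r\sin\theta\ge\frac\lambda2r^2+\frac{w\,r^4}{32R^2}.
\]
At a point with $r=R$ this gives the first two inequalities. Along the meridian, $r$ runs from $0$ to $R$ and back, and $|r'|\le1$. Therefore
\[
|\Omega|=\pi\int_0^Lr^2\sin\theta\dd s\ge\frac{\pi w}{32R^2}\cdot2\int_0^Rr^5\dd r=\frac{\pi}{96}\,wR^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
The right-hand side of \eqref{eq:oblate} is nonnegative. Hence
\[
|\Sigma|\le3\int_\Sigma|\nu_z|\dd S=6\pi\int_0^Lr|r'|\dd s\le6\pi kR^2 .
\]
By the divergence theorem,
\[
\frac{8\pi}3=2|\Omega|=\int_\Sigma r\,\nu_r\dd S\le R\,|\Sigma|\le6\pi kR^3 .
\]
Proposition~\ref{prop:meanconvex} now gives $\We\le32/R\le32\,(9k/4)^{1/3}<42\,k^{1/3}$. For a convex bubble we may take $k=1$.
\end{proof}

\section{Existence in the regime \texorpdfstring{$\We\le\eps_0k^{1/3}$}{We <= eps0 k\^{}(1/3)}}

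In this section we prove Theorem~\ref{thm:existence}. We scale so that $\lambda=2$. A function $F$ determines a surface through the relation $r\sin\theta=r^2+F$, the surface determines a flux $J$, and by \eqref{eq:balance} we need $F=wJ/8$. The estimate that closes this loop is the following.

\begin{proposition}[Agostiniani--Mazzieri {\cite[Theorem~4.1]{AM}}]\label{prop:AM}
Let $N\ge3$. Let $D\subset\R^N$ be a smooth bounded domain with connected complement, with mean curvature $H_D$ and capacitary potential $v$. Then
\[
\|\partial_\nu v\|_{L^p(\partial D)}\le\frac{N-2}{N-1}\,\|H_D\|_{L^p(\partial D)}
\qquad\text{for all }p\ge2-\frac1{N-1}.
\]
\end{proposition}

We take $N=5$ and let $p\to\infty$. For every body, this gives
\begin{equation}\label{eq:AM}
\sup g\le\frac34\,\Big\|H+\frac{2\sin\theta}{r}\Big\|_{L^\infty}.
\end{equation}
To pass from smooth to $C^{1,1}$ boundaries, mollify the signed distance function. The resulting smooth domains converge in $C^{1,\alpha}$, and the bound on their mean curvature exceeds the original one by $o(1)$. The normal derivatives converge uniformly by the boundary estimates in \cite[Section~8.11]{GT}.

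We next describe one half of a lobe. The absolute constant $\eta_0>0$ will be decreased finitely many times.

\begin{lemma}\label{lem:arc}
Let $0<\eta\le\eta_0$ and $0\le a<\frac12<b$. Let $F$ be a Lipschitz function on $[a,b]$ with
\begin{equation}\label{eq:datum}
F(a)=a-a^2,\qquad F(b)=b-b^2,\qquad 0\le F\le\eta,\qquad 0\le\frac{\mathrm dF}{\mathrm dr}\le\eta\,r .
\end{equation}
Put $\sigma:=r+F/r$. Then $F(a)\le a\le2F(a)$ and $0\le1-b\le2\eta$. On $(a,b)$ we have $0<\sigma<1$ and
\begin{equation}\label{eq:sigma}
1-\sigma=\frac{(r-a)(b-r)}{r}\,\big(1+O(\eta)\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:depth}
D(r):=\int_r^b\frac{\sigma}{\sqrt{1-\sigma^2}}\dd r=\sqrt{b^2-r^2}+O(\sqrt\eta)\qquad\text{for }a\le r\le b .
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $a$ and $b$ follow directly from \eqref{eq:datum}. The function
\[
r-r^2-F(r)-(r-a)(b-r)
\]
vanishes at $a$ and $b$, and its derivative is $1-a-b-\mathrm dF/\mathrm dr=O(\eta)$. It is therefore $O(\eta)(r-a)(b-r)$. This is \eqref{eq:sigma}.

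For $r\ge\sqrt\eta$ we have $\sigma=r+O(\sqrt\eta)$ and $1-\sigma^2=(b^2-r^2)(1+O(\sqrt\eta))$. So the integrand in \eqref{eq:depth} is $(r+O(\sqrt\eta))/\sqrt{b^2-r^2}$. For $a<r\le\sqrt\eta$ it is at most $C\eta^{1/4}(r-a)^{-1/2}$, and this range contributes $O(\sqrt\eta)$.
\end{proof}

The curves $z=z_0-D(r)$ and $z=z_0+D(r)$ have finite length, by \eqref{eq:sigma}. Traversed upwards, they satisfy $\sin\theta=\sigma$, and the surfaces they generate have
\begin{equation}\label{eq:curvatures}
\frac{\sin\theta}{r}=1+\frac F{r^2},\qquad H=2+\frac1r\frac{\mathrm dF}{\mathrm dr}=2+O(\eta).
\end{equation}
The tangent is vertical at $r=b$, and also at $r=a$ if $a>0$. If $a=0$, then $F\le\eta r^2/2$, so the curve meets the axis orthogonally and both principal curvatures are $1+O(\eta)$.

An \emph{$\eta$-chain with $k$ lobes} is a body whose meridian consists of $2k$ such curves, with $r$ alternately increasing and decreasing. The first and the last curve have $a=0$, and the others have $a>0$. Conversely, stacking such curves with matching end radii produces a graphical body, because the pieces meet with vertical tangents and have bounded curvature. By \eqref{eq:depth}, each lobe is within Hausdorff distance $C\sqrt\eta$ of a unit ball and contains the concentric ball of radius $1-C\sqrt\eta$. Furthermore,
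\begin{equation}\label{eq:volume}
|\Omega|=\frac{4\pi}{3}\,k\,\big(1+O(\sqrt\eta)\big).
\end{equation}
The next two lemmas are uniform in $k$ and $\eta$.

\begin{lemma}\label{lem:neckflux}
There are absolute constants $c_1,C_1>0$ such that $c_1\le J\le C_1$ at every neck of an $\eta$-chain with $\eta\le\eta_0$.
\end{lemma}

\begin{proof}
The lower bound is Proposition~\ref{prop:flux}(iii). By \eqref{eq:J}, the flux increases along the arc from the neck to the next maximum of $r$. The height of this arc lies between $1/2$ and $2R$. So the upper bound follows from Proposition~\ref{prop:flux}(ii).
\end{proof}

\begin{lemma}\label{lem:speed}
Let $0<a_0\le a_1\le1/4$. If all necks of an $\eta$-chain with $\eta\le\eta_0$ have radii in $[a_0,a_1]$, then $q\le C\,a_1/a_0$.
\end{lemma}

\begin{proof}
We have $\sin\theta/r\le2$ on the two polar arcs and $\sin\theta/r\le1/a_0$ on the others. Hence $g\le C/a_0$ by \eqref{eq:AM} and \eqref{eq:curvatures}. This proves the claim where $r\le2a_1$.

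Now consider a point with $r>2a_1$, and put $\rho=\min\{r,1/2\}$. Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. On the two arcs of the lobe that contains our point, replace $\sigma$ by $\chi(r/\rho)\sigma$, and keep the equator fixed. We obtain a body $\Omega'$ whose top and bottom are flat for $r\le\rho/2$. It lies inside the lobe, because the integrand in \eqref{eq:depth} has decreased and the necks have radius at most $\rho/2$. It coincides with the lobe where $r\ge\rho$.

The principal curvatures of $\Omega'$ are $\chi\sigma/r$ and $\mathrm d(\chi\sigma)/\mathrm dr$. Both are bounded by $C/\rho$, since $\sigma\le1$ and $|\mathrm d\sigma/\mathrm dr|\le H+1/r$. By \eqref{eq:AM}, the potential $u'$ of $\widehat{\Omega'}$ has $|\partial_\nu u'|\le C/\rho$. The maximum principle gives $u'\le u$, with equality at our point. So $g\le C/\rho$ there, and $q\le C$.
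\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Put $\eps=\We\,k^{-1/3}$, $c_0=c_1/16$ and $C_0=C_1/4$. For $\tau\in[0,2k]$ define
\[
\omega(\tau):=\dist(\tau,2\mathbb Z)+\eps\,\mathbf 1_{[1,2k-1]}(\tau).
\]
Let $K\ge1+2c_0$ be a constant to be chosen. Let $\cK$ be the set of Lipschitz functions $G$ on $[0,2k]$ such that
\begin{equation}\label{eq:K}
\begin{gathered}
G(0)=0,\qquad G(2k-\tau)=G(\tau),\qquad c_0\eps\le G(2j)\le C_0\eps\quad(0<j<k),\\
0\le(-1)^{\lfloor\tau\rfloor}G'(\tau)\le K\eps\,\omega(\tau)\quad\text{for almost every }\tau .
\end{gathered}
\end{equation}
This is a compact convex subset of $C([0,2k])$. It contains $c_0\eps\min\{\tau^2,1,(2k-\tau)^2\}$. Every $G\in\cK$ satisfies $0\le G\le CK\eps$. We assume that $K\eps$ is below a small absolute constant.

\medskip
We first associate a body with $G\in\cK$. For an integer $m\in[0,2k]$, let $\varrho(m)$ be a root of
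\[
\varrho-\varrho^2=G(m),
\]
the smaller one if $m$ is even and the larger one if $m$ is odd. Extend $\varrho$ affinely to each interval $[m,m+1]$. Then $\varrho(0)=\varrho(2k)=0$, and
\[
c_0\eps\le\varrho(2j)\le2C_0\eps\quad(0<j<k),\qquad\tfrac12\le|\varrho'|\le1,\qquad c\,\omega\le\varrho\le C\omega .
\]
On each interval $[m,m+1]$, the relation $F(\varrho(\tau))=G(\tau)$ defines a function $F$ that satisfies \eqref{eq:datum} with $\eta=CK\eps\le\eta_0$. Stacking the corresponding curves gives an $\eta$-chain $\Omega_G$ with $k$ lobes. It is symmetric about a horizontal plane, and $\tau$ parametrises its meridian. We set
\[
w_G:=\We\,\Big(\frac{4\pi}{3|\Omega_G|}\Big)^{1/3},\qquad (TG)(\tau):=\frac{w_G}{8}\,J(s(\tau)),
\]
where $J$ is the flux of $\Omega_G$. By \eqref{eq:volume}, $\eps/2\le w_G\le2\eps$.

\medskip
Next we show that $T$ maps $\cK$ into itself. Clearly $TG(0)=0$, and $TG$ is symmetric by Proposition~\ref{prop:flux}. Lemma~\ref{lem:neckflux} gives $c_0\eps\le TG(2j)\le C_0\eps$ for $0<j<k$. By \eqref{eq:J},
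\[
(TG)'=\frac{w_G}{2}\,q^2\varrho\,\varrho' .
\]
Lemma~\ref{lem:speed}, with $a_0=c_0\eps$ and $a_1=2C_0\eps$, gives $q\le C$. Thus
\[
0\le(-1)^{\lfloor\tau\rfloor}(TG)'\le C_2\,\eps\,\omega ,
\]
where the absolute constant $C_2$ does not depend on $K$. We fix $K=\max\{C_2,1+2c_0\}$. Then we fix $\eps_0$ so that the smallness condition on $K\eps$ holds for $\eps\le\eps_0$. Neither choice depends on $k$.

\medskip
The map $T$ is continuous. Indeed, let $G_i\to G$ in $\cK$, with $k$ and $\eps$ fixed. By \eqref{eq:sigma} and dominated convergence, the radius, height, arclength and angle along the meridians converge uniformly as functions of $\tau$. The principal curvatures are bounded by $C/\eps$. So the hypersurfaces $\widehat\Sigma_i$ converge in $C^{1,\alpha}$ to the embedded hypersurface $\widehat\Sigma$. The boundary estimates in \cite[Section~8.11]{GT} and uniqueness for the exterior Dirichlet problem give $g_i\to g$ uniformly in $\tau$. Hence $TG_i\to TG$.

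\medskip
By Schauder's theorem, $T$ has a fixed point $G$. For the body $\Omega_G$, \eqref{eq:curvatures} and \eqref{eq:J} give
\[
H=2+\frac1r\frac{\mathrm dF}{\mathrm dr}=2+\frac{w_G}{8}\,r^2g^2
\]
almost everywhere. By Lemma~\ref{lem:lift} and Remark~\ref{rem:regularity}, $\Omega_G$ is a smooth mean convex steady bubble. Its Weber number is $\We$, by the definition of $w_G$. It is a $C\eps$-chain whose neck radii are comparable to $\eps$. In view of \eqref{eq:volume}, it is a chain of $k$ spheres once its volume is normalised.

For given $\We>0$, every $k\ge(\We/\eps_0)^3$ is admissible, and different values of $k$ give different numbers of necks.
\end{proof}

\section{Rigidity in the regime of small \texorpdfstring{$\We\,R$}{We R}}

In this section we prove Theorems~\ref{thm:classification} and~\ref{thm:rigidity}. The boundary condition is quadratic in $g$, so \eqref{eq:AM} alone gives no bound for the velocity of an arbitrary solution. We obtain one from a local form of the Pohozaev identity.

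\begin{proposition}\label{prop:apriori}
If $\eps_1$ is small enough, then every steady bubble with $wR\le\eps_1$ satisfies $q\le C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:graphical} and Proposition~\ref{prop:meanconvex}, the bubble is graphical and $0<\lambda\le2/R$. Let $q$ attain its maximum $Q$ at $s_0$. Put
\[
\rho=r(s_0)>0,\qquad I=[s_0-\rho/2,\,s_0+\rho/2]\subset(0,L).
\]
On $I$ we have $\rho/2\le r\le3\rho/2$. Writing $\gamma=wq^2/2$, we can express \eqref{eq:bc} as
\begin{equation}\label{eq:ode}
\theta'=\lambda+\gamma-\frac{\sin\theta}{r}.
\end{equation}

\medskip
We first show that $\gamma$ turns the meridian only slightly. Let $\zeta\ge0$ be a cut-off function on $\R^5$ which equals $1$ on the ball of radius $2\rho$ about $(0,z(s_0))$, vanishes outside the concentric ball of radius $3\rho$, and has $|\nabla\zeta|\le C/\rho$. Apply \eqref{eq:pohozaev} to $X=\zeta\,(y,0)$. Then $|\nabla X|\le C$, and $X\cdot\nu=\zeta r\sin\theta\ge0$ on all of $\widehat\Sigma$. With \eqref{eq:basic} we find $\int_Ig^2r^4\sin\theta\dd s\le C\rho^3$, that is,
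\begin{equation}\label{eq:weighted}
\int_I\gamma\sin\theta\dd s\le Cw\rho .
\end{equation}
Let $0<\delta<1$ and $A=\{\vartheta\in[0,\pi]:\sin\vartheta\le\delta\}$. Since $\lambda>0$, equation \eqref{eq:ode} gives
\[
\int_I\gamma\,\mathbf 1_A(\theta)\dd s\le\int_I\mathbf 1_A(\theta)\,\theta'\dd s+2\delta\le|A|+2\delta\le C\delta .
\]
By \eqref{eq:weighted}, the rest of $I$ contributes at most $Cw\rho/\delta$ to the integral of $\gamma$. Taking $\delta=\sqrt{w\rho}$, we obtain $\int_I\gamma\dd s\le C\sqrt{\eps_1}$. Hence, for $0<\kappa\le1/2$,
\begin{equation}\label{eq:angle}
|\theta(s)-\theta(s_0)|\le4\kappa+C\sqrt{\eps_1}\qquad\text{if }|s-s_0|\le\kappa\rho .
\end{equation}

\medskip
Next we deduce a H\"older estimate for $u$. Let $x_0\in\widehat\Sigma$ be a point on the parallel $s_0$, and let $B$ be the ball of radius $\kappa\rho/2$ about $x_0$. Let $\Gamma\subset\widehat\Sigma$ be generated by the arc $|s-s_0|\le\kappa\rho$. For small $\kappa$ and $\eps_1$, \eqref{eq:angle} shows that $\Gamma$ crosses $B$ as a graph over its tangent plane at $x_0$, with Lipschitz constant at most $C(\kappa+\sqrt{\eps_1})$. Let $B^+$ be the part of $B$ on the side of $\Gamma$ into which $\nu$ points. The function $1-u$ is subharmonic in $B^+$, is at most $1$, and vanishes on $\Gamma$. This remains true if other parts of $\widehat\Sigma$ meet $B^+$.

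A circular cone in $\R^5$ carries a positive homogeneous harmonic function that vanishes on its boundary, and the degree of this function tends to $1$ as the cone tends to a half-space. Choose a cone strictly wider than a half-space for which the degree $\mu$ is at least $3/4$. Place its vertex at $x_0$ and its axis along $\nu(x_0)$. Now fix $\kappa$ and $\eps_1$ so small that $B^+$ lies in a fixed narrower cone, where the harmonic function is comparable to $|x-x_0|^\mu$. The maximum principle gives
\begin{equation}\label{eq:holder}
1-u(x)\le C\Big(\frac{|x-x_0|}{\rho}\Big)^{3/4}\qquad\text{for }x\in B^+ .
\end{equation}

\medskip
Finally, by \eqref{eq:ode} the principal curvatures of $\Gamma$ are bounded by $C(1+Q^2)/\rho$. Put $\ell=c\rho/(1+Q^2)$ with $c$ small, and $p=x_0-\ell\,\nu(x_0)$. Then $B_\ell(p)$ is disjoint from $B^+$, and $B_{2\ell}(p)\subset B$. By \eqref{eq:holder} and the maximum principle,
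\[
1-u(x)\le C\Big(\frac\ell\rho\Big)^{3/4}\Big(1-\frac{\ell^3}{|x-p|^3}\Big)\qquad\text{in }B^+\cap B_{2\ell}(p).
\]
Both sides vanish at $x_0$, so $g(s_0)\le C\ell^{-1}(\ell/\rho)^{3/4}$. Therefore
\[
Q=\tfrac12\,\rho\,g(s_0)\le C\Big(\frac\rho\ell\Big)^{1/4}\le C(1+Q^2)^{1/4},
\]
and $Q\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Put $\eps:=wR\le\eps_1$, and scale first so that $R=1$. The bubble is graphical and $\lambda>0$. Let
\[
F:=r\sin\theta-\frac\lambda2r^2=\frac w8J\ge0 .
\]
By Proposition~\ref{prop:apriori},
\begin{equation}\label{eq:Fprime}
F'=\gamma\,r\,r',\qquad 0\le\gamma=H-\lambda\le C\eps .
\end{equation}

We claim that $F\le C\sqrt\eps$. Let $0<s_0<L$, $f=F(s_0)$, $\rho=r(s_0)$ and $I=[s_0-\rho/2,s_0+\rho/2]$. By \eqref{eq:Fprime}, either $f\le C\eps$, or $F\ge f/2$ on $I$. In the second case $z'=\sin\theta\ge F/r\ge f/(3\rho)$ on $I$. Proposition~\ref{prop:flux}(ii) then gives
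\[
\frac{f^2}{6}\le\int_IF\,z'\dd s\le C\eps ,
\]
which proves the claim. At a point with $r=1$ we find $\lambda=2-2F=2+O(\sqrt\eps)$.

We now rescale by a factor $1+O(\sqrt\eps)$ so that $\lambda=2$. The estimates above persist, and $w=\eps(1+O(\sqrt\eps))$. At a critical point of $r$ we have
\[
r-r^2=F\le C\sqrt\eps,\qquad r''=\frac1r-H=\frac1r-2+O(\eps).
\]
So either $r\le C\sqrt\eps$ and $r''>0$, or $r\ge1-C\sqrt\eps$ and $r''<0$. There are no critical points near the poles. Hence $r$ has finitely many critical points, say $k$ maxima that alternate with $k-1$ minima. On each of the $2k$ monotone arcs, $F$ is a function of $r$ that satisfies \eqref{eq:datum} with $\eta=C\sqrt\eps$. Thus the bubble is an $\eta$-chain.

Lemma~\ref{lem:neckflux} now shows that $c\eps\le F\le C\eps$ at each neck, so the neck radii are comparable to $\eps$. Integrating \eqref{eq:Fprime} from the nearest neck or pole gives $F\le C\eps$ everywhere. So the bubble is in fact a $C\eps$-chain. By \eqref{eq:volume},
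\[
\We\,k^{-1/3}=\eps\,\big(1+O(\sqrt\eps)\big),
\]
and the normalised bubble is a chain of $k$ spheres.

It remains to check the two sufficient conditions. Let $|\Omega|=4\pi/3$. If the bubble is mean convex, Proposition~\ref{prop:meanconvex} gives $\We\,R^4\le128$, that is,
\begin{equation}\label{eq:WeR}
(\We\,R)^4\le128\,\We^3 .
\end{equation}
For every body, $|\Sigma|\ge2\pi\int_0^Lr|r'|\dd s\ge2\pi R^2$. This gives the second condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $\Omega$ be a star-shaped steady bubble with $\eps:=wR\le\eps_2\le\eps_1$, scaled so that $\lambda=2$. By the previous proof it is a $C\eps$-chain with $k$ lobes.

We first claim that $k=1$. The points $x_0$ with $(x-x_0)\cdot\nu\ge0$ on $\Sigma$ form a nonempty convex set that is invariant under rotations. So one of them lies on the axis, at a height $z_0$. Suppose that there is a neck, of radius $a\le C\eps$, and place it at height $0$. After a reflection we may assume that $z_0\le0$. On the arc just above the neck, \eqref{eq:datum} gives
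\[
a\le r\sin\theta=r^2+F\le a+Ca^2\qquad\text{for }a\le r\le10a .
\]
In particular $\mathrm dz/\mathrm dr\ge\sin\theta\ge a/r$. At $r=10a$ we therefore have $z\ge a\log10>2a$. If $\eps_2$ is small, we also have $r\sin\theta\le1.1\,a$ and $\cos\theta\ge0.9$ there. Hence
\[
(x-x_0)\cdot\nu=r\sin\theta-(z-z_0)\cos\theta\le1.1\,a-1.8\,a<0,
\]
a contradiction. This proves the claim.

Since $k=1$, both principal curvatures are $1+O(\eps)$. Normalise the volume and move the barycentre to the origin. Then $\We\le2\eps_2$, $\lambda=2+O(\sqrt{\eps_2})$, and $\Sigma$ is a radial graph $\{(1+h(\xi))\xi:\xi\in\mathbb S^2\}$. Fix $\alpha\in(0,1)$. The function $h$ is bounded in $C^{1,1}$ and small in $C^{1,\alpha}$, so $q^2$ is bounded in $C^\alpha$. By \eqref{eq:bc} and the Schauder estimates, $\|h\|_{C^{2,\alpha}}$ is as small as we wish if $\eps_2$ is small.

For axisymmetric $h$ near $0$ in $C^{2,\alpha}(\mathbb S^2)$, let $\Omega_h$ be the corresponding body. Let $H_h$ and $q_h$ be its mean curvature and surface speed, regarded as functions on $\mathbb S^2$. Consider
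\[
\mathcal G(h,\lambda,\beta,\We):=\Big(H_h-\lambda-\beta\xi_3-\frac{\We}{2}q_h^2,\ \ |\Omega_h|-\frac{4\pi}3,\ \ \int_{\Omega_h}z\dd x\Big).
\]
This is a $C^1$ map into the product of $\R^2$ with the axisymmetric functions in $C^\alpha(\mathbb S^2)$. For the term $q_h^2$, one sees this by pulling the exterior problem back to the complement of the unit ball with a diffeomorphism that is the identity far away. At $(0,2,0,0)$, the derivative of $\mathcal G$ with respect to $(h,\lambda,\beta)$ is
\[
(\dot h,\dot\lambda,\dot\beta)\mapsto\Big(-\Delta_{\mathbb S^2}\dot h-2\dot h-\dot\lambda-\dot\beta\xi_3,\ \int_{\mathbb S^2}\dot h\dd S,\ \int_{\mathbb S^2}\xi_3\,\dot h\dd S\Big).
\]
It is an isomorphism, because $\xi_3$ spans the axisymmetric kernel of $\Delta_{\mathbb S^2}+2$. By the implicit function theorem, for each small $\We$ the map $\mathcal G(\cdot,\We)$ has only one zero in a fixed neighbourhood of $(0,2,0)$. Our bubble gives such a zero, with $\beta=0$. This proves the first assertion.

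The nearly spherical bubbles of \cite{MNS} are radial graphs that tend to the unit sphere as $\We\to0$. So they are star-shaped and satisfy $\We\,R\le\eps_2$ for small $\We$. By \eqref{eq:WeR}, every mean convex steady bubble with small $\We$ satisfies $\We\,R\le\eps_2$ as well. If it is star-shaped, it is therefore a translate of the nearly spherical bubble.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
V.~Agostiniani and L.~Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~6.

\bibitem{AF}
C.~J.~Amick and L.~E.~Fraenkel, \emph{The uniqueness of Hill's spherical vortex}, Arch. Rational Mech. Anal. \textbf{92} (1986), 91--119.

\bibitem{AdPM}
A.~Averkiou, M.~del Pino and M.~Musso, \emph{An exact Delaunay flux identity for compact equilibria in the liquid drop model}, arXiv:2610.12689.

\bibitem{Benjamin}
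T.~B.~Benjamin, \emph{Hamiltonian theory for motions of bubbles in an infinite liquid}, J. Fluid Mech. \textbf{181} (1987), 349--379.

\bibitem{DHMT}
J.~Dalphin, A.~Henrot, S.~Masnou and T.~Takahashi, \emph{On the minimization of total mean curvature}, J. Geom. Anal. \textbf{26} (2016), 2729--2750.

\bibitem{dPFM}
M.~del Pino, R.~L.~Frank and M.~Musso, \emph{The double sphere solution in the liquid drop model}, arXiv:2609.00108.

\bibitem{ElSawi}
M.~El Sawi, \emph{Distorted gas bubbles at large Reynolds number}, J. Fluid Mech. \textbf{62} (1974), 163--183.

\bibitem{GNS}
B.~Gebhard, L.~Niebel and C.~Seis, \emph{On Leonardo da Vinci's paradox}, arXiv:2609.26283.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{KKS}
N.~J.~Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

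\bibitem{Meiron}
D.~I.~Meiron, \emph{On the stability of gas bubbles rising in an inviscid fluid}, J. Fluid Mech. \textbf{198} (1989), 101--114.

\bibitem{MNS}
D.~Meyer, L.~Niebel and C.~Seis, \emph{Steady bubbles and drops in inviscid fluids}, Calc. Var. Partial Differential Equations \textbf{64} (2025).

\bibitem{MVK}
M.~Miksis, J.-M.~Vanden-Broeck and J.~B.~Keller, \emph{Axisymmetric bubble or drop in a uniform flow}, J. Fluid Mech. \textbf{108} (1981), 89--100.

\bibitem{Moore}
D.~W.~Moore, \emph{The velocity of rise of distorted gas bubbles in a liquid of small viscosity}, J. Fluid Mech. \textbf{23} (1965), 749--766.

\bibitem{Niebel-planar}
L.~Niebel, \emph{Global rigidity of two-dimensional bubbles}, arXiv:2510.17557.

\bibitem{Niebel-exterior}
L.~Niebel, \emph{Spherical rigidity for an exterior overdetermined problem with Neumann data prescribed by mean curvature}, arXiv:2604.07002.

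\bibitem{Weinstein}
A.~Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\end{thebibliography}

\end{document}
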